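\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amssymb,mathtools,microtype}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\mean}[1]{\left\langle #1\right\rangle}

\begin{document}

\title[An inductive proof of the power lower bound]{A short inductive proof of the power lower bound for the Hilbert numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{34C07, 34C05, 34C29}
\keywords{Hilbert's sixteenth problem, Hilbert number, limit cycles, averaging}

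\begin{abstract}
For every $n\ge1$ we construct a real planar polynomial vector field of degree at most $4n+1$ with at least $(n^3-n)/6$ hyperbolic limit cycles. This gives the power lower bound of Liu, Qin and Sun with all its constants. The proof is an induction on $n$ whose step uses a finite geometric sum, the mean value property and the implicit function theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

How many limit cycles can a real polynomial vector field of degree at most $D$ have in the plane? This question belongs to the second part of Hilbert's 16th problem \cite{Hil02,Ily02}, and the supremum of the possible numbers is the Hilbert number $H(D)$. Liu, Qin and Sun \cite{LQS26} recently showed that $H(D)=\Omega(D^{2.221004})$. We give an elementary proof of their theorem by establishing the following statement. The terminology is fixed in Definition~\ref{defn:cycle}.

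\begin{thm}\label{thm:main}
For every integer $n\ge1$ there is a real planar polynomial vector field of degree at most $4n+1$ with at least $(n^3-n)/6$ hyperbolic limit cycles.
\end{thm}

\begin{cor}[{\cite[Theorem~1.1]{LQS26}}]\label{cor:LQS}
Put $\lambda^*:=101+\sqrt{10593}$, $q:=\sqrt{\lambda^*}$ and $\beta^*:=2\log367/\log\lambda^*$. Every integer $D\ge343$ satisfies $24q^j\le D<24q^{j+1}$ for some integer $j\ge1$. For this $j$, some real planar polynomial vector field of degree at most $D$ has $367^j$ pairwise distinct hyperbolic limit cycles, and
\[
367^j>\Big(\frac{D}{343}\Big)^{\beta^*},\qquad \beta^*>2.221004 .
\]
\end{cor}

\emph{Previous lower bounds.} The order $D^2\log D$ is due to Christopher and Lloyd \cite{CL95}, with refinements in \cite{IS00,HL12}, and the order $D^2\log^2D$ to Qin and Sun \cite{QS26}. The proof of Corollary~\ref{cor:LQS} in \cite{LQS26} combines a computer-certified exponential sum, an iteration on compositions of power maps, and the unfolding of a polycycle. Lundberg \cite{Lun26} then obtained stronger bounds by a much shorter argument: $m^4$ hyperbolic limit cycles in degree at most $12m$ $(m\ge2)$, and $m^3$ in degree at most $8m+3$ $(m\ge1)$. Thus the growth rate in Theorem~\ref{thm:main} is not new, and we do not recover the quartic rate. Our contribution is the proof.

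The closest earlier work is Lundberg's cubic theorem \cite[Theorem~2]{Lun26}, which is also the simplest earlier route to Corollary~\ref{cor:LQS} that we know. He builds a pencil of polynomials from a Blaschke product, isolates one zero of the pencil by Rouch\'e's theorem, and shows by an asymptotic analysis that this implicitly defined zero oscillates. The weighted argument principle transfers the oscillation to a circular mean, a Chebyshev substitution repeats it across a thin annulus, and Sard's theorem makes the zeros of the mean simple. We replace this whole chain by an induction based on the algebraic identity \eqref{eq:geometric}. No complex zero has to be located, and the real zeros that we count arise as simple zeros of an explicit cosine.

\emph{Idea of the proof.} Write $z=x+iy$ and $t=x^2+y^2$. To a complex polynomial $F(z,t)$, an integer $n$ and a small $\varepsilon>0$ we attach the real polynomial field
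\begin{equation}\label{eq:field}
X_\varepsilon:=|F|^2\cdot(-y,x)+\varepsilon\re\big(z^n\overline F\big)\cdot(x,y).
\end{equation}
Consider the mean of $\re(z^n/F)$ over the circle $|z|^2=t$ as a function of $t$. Each of its simple zeros gives a hyperbolic limit cycle (Proposition~\ref{prop:field}). The inductive step (Proposition~\ref{prop:step}) is the replacement
\[
\frac{z^n}{F}\quad\longmapsto\quad\frac{z^{n+1}}{zF-\eta\,c(t)},
\]
where $c$ is a polynomial of degree $n+1$ and $\eta$ is small. At $\eta=0$ nothing has changed, so the old zeros survive. On circles near the origin, the terms of order less than $n$ in $\eta$ have mean zero, and the term of order $n$ has mean $\eta^nc(t)^n/F(0,t)^{n+1}$. So $c$ enters the denominator once, but enters the mean to the $n$-th power. This creates $n(n+1)/2$ new zeros, while the degree bound for the field grows by $4$.

Several of these ideas come from earlier work. Perturbations of circular orbits run at nonconstant speed were studied in \cite{GPT08,DMT25}, and fields of the shape \eqref{eq:field} are those used in \cite{Lun26}. Proposition~\ref{prop:field} is classical first-order averaging. That a circular mean can produce a high power of a polynomial in $t$, and hence quadratically many zeros, is shown in \cite[Example~2]{Lun26}. Creating ever smaller cycles by ever smaller perturbations is the familiar scheme of Bautin \cite{Bau52}. What we add is the replacement above, which inserts such a quadratic family inside the existing ones at a bounded cost in degree.

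\emph{Structure.} In Section~\ref{sec:frame} we state the two propositions and deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:LQS} from them. The propositions are proved in Sections~\ref{sec:step} and~\ref{sec:field}. No result of \cite{LQS26} or \cite{Lun26} is used.

\section{The reduction to two propositions}\label{sec:frame}

\subsection{Limit cycles and simple zeros}

We follow the conventions of \cite{LQS26}.

\begin{defn}\label{defn:cycle}
The \emph{degree} of a polynomial vector field $X$ on $\Rr^2$ is the larger of the total degrees of its components. A nonconstant periodic orbit is a \emph{limit cycle} if some neighbourhood of it contains no other such orbit. A limit cycle is \emph{hyperbolic} if the time integral of $\operatorname{div}X$ along it over one period is nonzero.
\end{defn}

A zero of a real function of one variable is \emph{simple} if the derivative does not vanish there.

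\begin{lem}\label{lem:persist}
Let $g(t,\eta)$ be a smooth real function near $(t_0,0)\in\Rr^2$, and let $t_0$ be a simple zero of $g(\cdot,0)$. Then for all small $\eta$ the function $g(\cdot,\eta)$ has a simple zero, which tends to $t_0$ as $\eta\to0$.
\end{lem}

\begin{proof}
Apply the implicit function theorem and use the continuity of $\partial_tg$.
\end{proof}

\subsection{Circular means}

Let $G(z,t)$ be a quotient of complex polynomials in two independent variables. For every $t>0$ such that the denominator of $G(\cdot,t)$ has no zero on the circle $|z|^2=t$, put
\[
\mean{G}(t):=\frac1{2\pi}\int_0^{2\pi}G\big(\sqrt t\,e^{i\theta},t\big)\,d\theta .
\]
These $t$ form an open set, on which $\mean G$ is smooth. If the coefficients depend smoothly on a parameter, the same holds jointly in $t$ and the parameter. If the denominator has no zero in the whole disc $|z|^2\le t$, then $\mean G(t)=G(0,t)$ by the mean value property of holomorphic functions.

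\begin{defn}\label{defn:class}
For integers $n\ge1$ and $K\ge0$, let $\mathcal F(n,K)$ be the set of $F\in\Cc[z,t]$ with the following properties.
\begin{enumerate}
\item $F(x+iy,\,x^2+y^2)$ has total degree at most $2n$ in $x,y$.
\item $F(0,t)=a(1+ibt)^n$ for some nonzero reals $a,b$.
\item There are distinct $t_1,\dots,t_K>0$ such that, for each $k$, $F(\cdot,t_k)$ has no zero on the circle $|z|^2=t_k$, and $t_k$ is a simple zero of $\re\mean{z^n/F}$.
\end{enumerate}
\end{defn}

\subsection{The two ingredients}

\begin{prop}\label{prop:step}
If $\mathcal F(n,K)$ is nonempty, then so is $\mathcal F\big(n+1,\,K+n(n+1)/2\big)$.
\end{prop}

\begin{prop}\label{prop:field}
Let $F\in\mathcal F(n,K)$. For all small $\varepsilon>0$ the field \eqref{eq:field} has degree at most $4n+1$ and at least $K$ hyperbolic limit cycles.
\end{prop}

\subsection{Induction and arithmetic}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
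The numbers $K_n:=(n^3-n)/6$ satisfy $K_1=0$ and $K_{n+1}=K_n+n(n+1)/2$. Since $z+1+it\in\mathcal F(1,0)$, Proposition~\ref{prop:step} shows that $\mathcal F(n,K_n)$ is nonempty for every $n\ge1$. Now apply Proposition~\ref{prop:field}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:LQS}]
From $100^2<10593<102.9224^2$ we get $201<\lambda^*<203.9224$. Hence $q>14$ and $24q<343\le D$, so the integer $j\ge1$ exists. Apply Theorem~\ref{thm:main} with $n:=2\cdot14^j$. The degree is at most $8\cdot14^j+1<24q^j\le D$, and the number of hyperbolic limit cycles is at least
\[
\frac{8\cdot14^{3j}-2\cdot14^j}{6}\ge14^{3j}>367^j .
\]
As $q^{\beta^*}=367$ and $D<24q^{j+1}<343q^j$, we also have $(D/343)^{\beta^*}<367^j$.

It remains to estimate the constant $\beta^*$. The values $\log2=0.69314718\ldots$, $\log3=1.09861228\ldots$ and $\log5=1.60943791\ldots$ give $\log360>5.886104$ and $\log200<5.2983175$. With $v:=7/727$ and $w:=0.019612$,
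\begin{align*}
\log367&=\log360+\log\tfrac{1+v}{1-v}>5.886104+2v>5.905361,\\
\log\lambda^*&<\log200+\log(1+w)<5.2983175+w-\tfrac{w^2}{2}+\tfrac{w^3}{3}<5.31774 .
\end{align*}
Since $2.221004\cdot5.31774<11.810722=2\cdot5.905361$, it follows that $\beta^*>2.221004$.
\end{proof}

\section{The inductive step: old zeros and new zeros}\label{sec:step}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Let $F\in\mathcal F(n,K)$, with $a,b,t_1,\dots,t_K$ as in Definition~\ref{defn:class}. Since $F(0,0)=a\ne0$, there is $\tau>0$, smaller than every $t_k$, such that
\begin{equation}\label{eq:tau}
F(z,t)\ne0\qquad\text{whenever }|z|^2\le\tau\text{ and }0\le t\le\tau .
\end{equation}
For real $\eta$ define
\[
\tilde b:=-\frac1{b\tau^2},\qquad c(t):=(1+i\tilde bt)^{n+1},\qquad F_\eta(z,t):=zF(z,t)-\eta\,c(t).
\]
For $\eta\ne0$ the polynomial $F_\eta$ satisfies conditions (1) and (2) of Definition~\ref{defn:class}, with $n+1,-\eta,\tilde b$ in place of $n,a,b$. To verify (3) we look for simple zeros of
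\[
M(t,\eta):=\re\mean{z^{n+1}/F_\eta}(t).
\]

\emph{Old zeros.} For $(t,\eta)$ near $(t_k,0)$ the polynomial $F_\eta(\cdot,t)$ has no zero on the circle $|z|^2=t$, because $F_0=zF$. So $M$ is smooth there, and $M(\cdot,0)=\re\mean{z^n/F}$. By Lemma~\ref{lem:persist}, for small $\eta$ the function $M(\cdot,\eta)$ has $K$ distinct simple zeros in $(\tau,\infty)$.

\emph{New zeros.} Let $0<t_0<\tau$. By \eqref{eq:tau}, for $(t,\eta)$ near $(t_0,0)$ the polynomial $F_\eta(\cdot,t)$ again has no zero on the circle $|z|^2=t$. The finite geometric sum with ratio $\eta c/(zF)$ gives
\begin{equation}\label{eq:geometric}
\frac{z^{n+1}}{F_\eta}=\sum_{l=0}^{n}\frac{(\eta c)^l\,z^{n-l}}{F^{l+1}}+\frac{(\eta c)^{n+1}}{F^{n+1}F_\eta}.
\end{equation}
By \eqref{eq:tau}, the mean of each term under the summation sign is its value at $z=0$, and this value is $0$ unless $l=n$. Hence, for $\eta\ne0$,
\begin{equation}\label{eq:leading}
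\frac{M(t,\eta)}{\eta^n}=\re\frac{c(t)^n}{F(0,t)^{n+1}}+\eta\,\re\mean{\frac{c^{n+1}}{F^{n+1}F_\eta}}(t).
\end{equation}
The right-hand side is smooth near $(t_0,0)$. Since $b$ and $\tilde b$ have opposite signs, its value at $\eta=0$ is
\begin{equation}\label{eq:cosine}
\frac1{a^{n+1}}\re\bigg[\Big(\frac{1+i\tilde bt}{1+ibt}\Big)^{n(n+1)}\bigg]
=\frac1{a^{n+1}}\,\bigg|\frac{1+i\tilde bt}{1+ibt}\bigg|^{n(n+1)}\cos\big(n(n+1)\varphi(t)\big),
\end{equation}
where $\varphi(t):=\arctan(|b|t)+\arctan(|\tilde b|t)$. We have $\varphi'>0$ and $\varphi(0)=0$. Also $\varphi(\tau)=\pi/2$, because $|b|\tau\cdot|\tilde b|\tau=1$. Therefore \eqref{eq:cosine} has exactly $n(n+1)/2$ zeros in $(0,\tau)$, all simple. At each of them apply Lemma~\ref{lem:persist} to the right-hand side of \eqref{eq:leading}. It follows that for small $\eta\ne0$ the function $M(\cdot,\eta)$ has $n(n+1)/2$ distinct simple zeros in $(0,\tau)$.

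The old and the new zeros lie on opposite sides of $\tau$, and $F_\eta$ does not vanish on the corresponding circles. Thus $F_\eta\in\mathcal F\big(n+1,K+n(n+1)/2\big)$ for all small $\eta\ne0$.
\end{proof}

\section{The field: return map and limit cycles}\label{sec:field}

\begin{proof}[Proof of Proposition~\ref{prop:field}]
Substitute $z=x+iy$ and $t=x^2+y^2$. Then $V:=|F|^2$ and $U:=\re(z^n\overline F)$ are real polynomials in $x,y$ of degrees at most $4n$ and $3n$, so $\deg X_\varepsilon\le4n+1$.

\emph{The return map.} In the coordinates $(t,\theta)$ given by $z=\sqrt t\,e^{i\theta}$, the field reads $\dot t=2\varepsilon tU$, $\dot\theta=V$. Choose pairwise disjoint annuli around the circles $|z|^2=t_k$ on which $V>0$. In these annuli the orbits solve
\[
\frac{dt}{d\theta}=\varepsilon f(t,\theta),\qquad f:=\frac{2tU}{V}=2t\re\frac{z^n}{F}.
\]
Fix $k$, and let $T(\theta;s,\varepsilon)$ be the solution with value $s$ at $\theta=0$. For $\varepsilon=0$ it is constant. So for $(s,\varepsilon)$ near $(t_k,0)$ it exists on $[0,2\pi]$, stays in the $k$-th annulus, and is smooth in all variables \cite[Ch.~V]{Har02}. The return map $P_\varepsilon(s):=T(2\pi;s,\varepsilon)$ satisfies
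\[
P_\varepsilon(s)-s=\varepsilon g(s,\varepsilon),\qquad g(s,\varepsilon):=\int_0^{2\pi}f\big(T(\theta;s,\varepsilon),\theta\big)\,d\theta .
\]
The function $g(s,0)=4\pi s\re\mean{z^n/F}(s)$ has a simple zero at $t_k$. By Lemma~\ref{lem:persist}, for small $\varepsilon>0$ the map $P_\varepsilon$ has a fixed point $s_k$ near $t_k$ with $P_\varepsilon'(s_k)\ne1$. It gives a periodic orbit $O_k$ in the $k$-th annulus, and the orbits $O_1,\dots,O_K$ are distinct.

\emph{Isolation and hyperbolicity.} A periodic orbit in a small neighbourhood of $O_k$ meets the ray $\theta=0$ at a periodic point of $P_\varepsilon$ close to $s_k$. As $P_\varepsilon$ is increasing, this point is fixed, and as $P_\varepsilon'(s_k)\ne1$, it equals $s_k$. So $O_k$ is a limit cycle. Since $dx\wedge dy=\frac12\,dt\wedge d\theta$,
\[
\operatorname{div}X_\varepsilon=\partial_t(\varepsilon fV)+\partial_\theta V=\varepsilon V\,\partial_tf+X_\varepsilon(\log V).
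\]
The last term is the time derivative of $\log V$ along the orbit, so it integrates to zero over a period. Using $\dot\theta=V$ and the variational equation for $\partial_sT$, we find that the time integral of $\operatorname{div}X_\varepsilon$ over one period of $O_k$ is
\[
\int_0^{2\pi}\varepsilon\,\partial_tf\big(T(\theta;s_k,\varepsilon),\theta\big)\,d\theta=\log P_\varepsilon'(s_k)\ne0 .
\]
Hence each $O_k$ is hyperbolic.
\end{proof}

\end{document}
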